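\documentclass[12pt]{article}

\title{A simpler proof of the 6-flow theorem\\ with boundary constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\supp{\operatorname{supp}}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
In 2023 DeVos, McDonald and Nurse extended Seymour's 6-flow theorem to $\Z_2 \times \Z_3$-valued functions whose two coordinates have boundaries with prescribed supports. This note proves their theorem by an induction that has a single step, during which the graph does not change.
\end{abstract}

Graphs are finite and may have loops and parallel edges. Paths, cycles and connectivity in a digraph refer to the underlying graph. Given a digraph $G=(V,E)$, an abelian group $\Gamma$ and a function $\phi : E \to \Gamma$, the \emph{boundary} of $\phi$ at a vertex $v$ is
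\[ \partial\phi(v) = \sum_{e \text{ has tail } v} \phi(e) \; - \sum_{e \text{ has head } v} \phi(e). \]
The function $\phi$ is a $\Gamma$-\emph{flow} if $\partial\phi=0$, and is \emph{nowhere-zero} if its support $\supp(\phi)$ is all of $E$. An edge \emph{leaves} a set $X \subseteq V$ if exactly one of its ends is in $X$, regardless of its direction, and $d(X)$ counts these edges. Only the edges leaving $X$ contribute to $\sum_{v \in X} \partial\phi(v)$. In particular, $\partial\phi$ sums to zero over $V$.

\begin{theorem}[Seymour \cite{PS}]
\label{seymour}
If a digraph is 2-edge-connected, then it admits a nowhere-zero $\Z_2 \times \Z_3$-flow.
\end{theorem}

By work of Tutte \cite{WT}, this is equivalent to the 6-flow theorem for integer flows. Our subject is the following extension, of which Theorem \ref{seymour} is the case $U=\emptyset$.

\begin{theorem}[DeVos, McDonald and Nurse \cite{DMN}]
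\label{main}
Suppose that $G=(V,E)$ is a connected digraph, that $T \subseteq U \subseteq V$ with $|T|$ even and $|U| \neq 1$, and that $d(X) \ge 2$ whenever $\emptyset \neq X \subsetneq V$ is disjoint from $U$. Then there is a nowhere-zero function $(\phi_2,\phi_3) : E \to \Z_2 \times \Z_3$ with $\supp(\partial\phi_2)=T$ and $\supp(\partial\phi_3)=U$.
\end{theorem}

We obtain Theorem \ref{main} by joining a new vertex to $U$ and applying the next lemma.

\begin{lemma}
\label{rooted}
Let $G=(V,E)$ be a 2-edge-connected digraph, let $\emptyset \neq R \subseteq V$, and let $\psi$ be a $\Z_2$-flow. Then there are a $\Z_2$-flow $\phi_2$ and a function $\phi_3 : E \to \Z_3$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\phi_2,\phi_3)$ is nowhere-zero,
\item $\phi_2(e)=\psi(e)$ and $\phi_3(e) \neq 0$ for every edge $e$ with at least one end in $R$, and
\item $\supp(\partial\phi_3) \subseteq R$.
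\end{enumerate}
\end{lemma}

The closest earlier work is the short proof of Theorem \ref{seymour} by DeVos and Nurse \cite{DN}, whose inductive statement is Lemma \ref{rooted} with $|R|=1$ and $\psi=0$. We borrow their use of two edge-disjoint paths and their negation of $\phi_3$ on one side of a cut-edge. The plan of growing a vertex set along the support of a $\Z_2$-flow, with two attaching edges to balance the $\Z_3$-flow, is Seymour's \cite{PS}. Values at a root vertex were prescribed by DeVos, Rollov\'a and \v{S}\'amal \cite{DRS}. Sign changes, and the correction of $\phi_3$ along a path on which $\phi_2=1$, also appear in \cite{DMN}.

What is gained here is that no reductions remain. The proof in \cite{DMN} disposes of vertices of degree two and of cut-vertices, and then finds a path by an extremal choice and a rerouting argument. The proof in \cite{DN} glues two inductive solutions if deleting the root leaves a cut-edge, and otherwise performs two contractions and undoes them. Our induction just adds the vertices of a path to $R$. Two observations make this possible. Carrying $\psi$ through the induction means that $\phi_2$ never needs repair, and a cut-edge of $G-R$ can balance $\phi_3$ just as well as an edge to $R$ can, so it needs no separate case.

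We regard a one-vertex graph as 2-edge-connected and allow a path to have no edges. Two textbook facts are used. The support of a $\Z_2$-flow has even degree at each vertex, so it is an edge-disjoint union of cycles. By Menger's theorem, any two vertices of a 2-edge-connected graph are joined by two edge-disjoint paths (both trivial if the vertices coincide).

\begin{proof}[Proof of Lemma \ref{rooted}]
We use induction on $|V \setminus R|$. If $R=V$, take $\phi_2=\psi$ and $\phi_3=1$. Otherwise let $K \subseteq V \setminus R$ be a maximal nonempty set for which $G[K]$ is 2-edge-connected.

We first arrange that there are distinct edges $e_1,e_2$ leaving $K$ whose ends in $K$ are joined by a path $P \subseteq G[K]$ on which $\psi=1$. If $\psi$ is nonzero on an edge leaving $K$, then a cycle in $\supp(\psi)$ through this edge contains such a segment $e_1,P,e_2$. If not, take any two edges $e_1,e_2$ leaving $K$, join their ends in $K$ by edge-disjoint paths $P,Q \subseteq G[K]$, and redefine $\psi$ on $G[K]$ to be $1$ exactly on $E(P) \cup E(Q)$. Since $\psi$ vanishes on the edges leaving $K$, it is still a flow, and the values prescribed in (ii) have not changed.

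Apply induction to $R \cup V(P)$ and $\psi$. The resulting $\phi_2,\phi_3$ satisfy (i) and (ii), and also have $\phi_2=1$ on $P$ and $\phi_3(e_1),\phi_3(e_2) \neq 0$. It remains to make $\partial\phi_3$ vanish on $V(P)$.

If $e_i$ has an end in $R$, put $S_i=\{e_i\}$. Otherwise $e_i$ has an end in a component of $G-(R \cup K)$, and we let $S_i$ consist of all edges with at least one end in that component. By the maximality of $K$, the only edge of $S_i$ with an end in $K$ is $e_i$. So each vertex outside $R \cup V(P)$ has all or none of its edges in $S_i$, and negating $\phi_3$ on $S_i$ keeps its boundary zero. This negation preserves $\supp(\phi_3)$, and its only effect on $s=\sum_{v \in V(P)} \partial\phi_3(v)$ is to reverse the sign of the term $\pm 1$ contributed by $e_i$. As $\pm 1 \pm 1$ takes every value in $\Z_3$, we may therefore assume $s=0$.

Now go along $P$, changing $\phi_3$ on each edge so that the boundary becomes zero at the vertex preceding it. This does not alter $s$, so the boundary ends up zero at the last vertex too, giving (iii). The edges of $P$ have $\phi_2=1$ and no end in $R$, so (i) and (ii) still hold.
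\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $U=\emptyset$, then $G$ is 2-edge-connected. Apply the lemma with $|R|=1$ and $\psi=0$, and note that $\phi_3$ is a flow because its boundary sums to zero.

Otherwise form $G^+$ by adding a vertex $r$ and an edge $e_u$ from $r$ to each $u \in U$. At least two edges of $G^+$ leave each nonempty $X \subseteq V$. Indeed, this holds by hypothesis if $X \cap U=\emptyset$, and because $|U| \ge 2$ if $X=V$; any other $X$ is left by some $e_u$ and by an edge of the connected graph $G$. Thus $G^+$ is 2-edge-connected.

Split $T$ into pairs, join each pair by a path in $G$, and close each path into a cycle through $r$. The sum of the indicator functions of these cycles is a $\Z_2$-flow $\psi$ with $\psi(e_u)=1$ exactly when $u \in T$. Apply the lemma to $G^+$, $\{r\}$ and $\psi$. For $k=2,3$, the restriction of $\phi_k$ to $E$ has boundary $\phi_k(e_u)$ at each $u \in U$ and boundary zero elsewhere. By (i) and (ii), these restrictions are the required functions.
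\end{proof}

\end{document}
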